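\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\PI}{{\rm P}$_{\rm I}$}
\newcommand{\PII}{{\rm P}$_{\rm II}$}
\begin{document}

\title[]{Difference-differential Lax representations of the Painlev\'e equations: P$_{\rm I}$ and P$_{\rm II}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a difference-differential Lax representation of rank five for the first Painlev\'e equation, and prove that the first and second Painlev\'e equations have no nontrivial one of rank two, of any degree.
This answers two questions of Joshi, Lasic Latimer and Roffelsen.
It also shows that Nakazono's periodic reduction of ABS equations does not give these two equations for any period.
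\end{abstract}
\maketitle

\section{Introduction}
Nakazono \cite{N} linked the lattice equations of Adler, Bobenko and Suris (ABS) \cite{ABS} to the differential Painlev\'e equations.
In his periodic reduction of the H1 system, the lattice variable becomes the Hamiltonian of P$_{\rm IV}$ or P$_{\rm V}$, and the linear problem becomes a $2\times2$ Lax pair whose spectral equation is a difference equation.
Pairs of this kind and size are known for P$_{\rm VI}$, P$_{\rm V}$, P$_{\rm IV}$ and all three types of P$_{\rm III}$.
Joshi, Lasic Latimer and Roffelsen \cite{JLR} recently brought them to a common form with a quadratic spectral matrix, and observed that \PI{} and \PII{} have no pair of that form.
They left two questions open: does \PII{} have a pair of rank two, and does \PI{} have a pair of any rank?

In this paper, we show that the first answer is no and the second is yes.
The obstruction in rank two extends Nakazono's identification of the lattice variable.
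Every nontrivial pair of rank two would contain a variable which is a multiple of the Hamiltonian up to lower terms, and which has weighted degree at most $3$.
The Hamiltonians of \PII{} and \PI{} have degrees $4$ and $6$.

\subsection{The first and second Painlev\'e equations}
We write $D={\rm d}/{\rm d}t$ and $p=Dy$. The equations and their Hamiltonians are
\begin{align}
 \text{\PI:}\quad &Dp=6y^2+t, &H&=\tfrac12p^2-2y^3-ty, &DH&=-y,\\
 \text{\PII:}\quad &Dp=2y^3+ty+\alpha, &H&=\tfrac12(p^2-y^4-ty^2)-\alpha y, &DH&=-\tfrac12y^2.
\end{align}
Lax matrices will be rational in $y$ and $p$, with arbitrary dependence on $t$.
To express this, let $F\supset\bbC(t)$ be an algebraically closed differential field with constants $\bbC$, in which every linear differential equation over $F$ has a fundamental system.
Any differential field of meromorphic functions of $t$ embeds in such a field.
We put $K=F(y,p)$, with $y,p$ indeterminates and $D$ as above.

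Consider the linear system
\begin{equation}
 \Phi(z+1)=A(z)\Phi(z),\qquad D\Phi(z)=B(z)\Phi(z),
\end{equation}
with $A\in{\rm GL}_r(K(z))$ and $B\in{\rm M}_r(K(z))$, and its compatibility condition
\begin{equation}\label{eq:comp}
 DA(z)+A(z)B(z)=B(z+1)A(z).
\end{equation}
A gauge transformation replaces $(A,B)$ by $\big(G(z+1)AG^{-1},(DG+GB)G^{-1}\big)$.
Over Puiseux series in $z^{-1}$, the matrix $A$ is gauge equivalent to a triangular one with diagonal entries
\[
 \lambda_iz^{\mu_i}\Big(1+\sum_{0<\epsilon<1}s_{i,\epsilon}z^{-\epsilon}+O(z^{-1})\Big),
\]
and these data are unique up to order \cite[Chapter 6]{PS}. We call the $\lambda_i$ and $s_{i,\epsilon}$ the \emph{deformation parameters}.

A \emph{(difference-differential) Lax representation of rank $r$} is a pair $(A,B)$ which satisfies \eqref{eq:comp} and whose deformation parameters depend only on $t$, that is, lie in $F$.
It is \emph{trivial} if a gauge transformation over $\overline K(z)$ takes $A$ into ${\rm GL}_r(F(z))$, so that $y$ and $p$ disappear from the spectral equation.

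\begin{remark}\rm
The condition on the deformation parameters is the usual one in isomonodromy theory, and all pairs in \cite[Table 1]{JLR} satisfy it.
It excludes artificial examples such as $A={\rm diag}(y,p)$, $B=z\,{\rm diag}(p/y,(6y^2+t)/p)$.
\end{remark}

\subsection{Main results}
The first result, proved in \S\ref{sec:exist}, concerns existence.

\begin{theorem}\label{thm:PI}
The matrices
\begin{equation}\label{eq:PIpair}
 A=\begin{pmatrix}
 0&0&1&0&0\\ 0&0&0&1&0\\ 0&0&0&0&1\\
 -\frac z2&0&-\frac p2&y&0\\[2pt]
 0&-\frac z2&-y^2-\frac t2&\frac p2&-y
 \end{pmatrix},\qquad
 B=\begin{pmatrix}
 0&1&0&0&0\\ 2y&0&1&0&0\\ 0&0&0&1&0\\ 0&0&2y&0&1\\
 -\frac z2&0&-\frac p2&y&0
 \end{pmatrix}
\end{equation}
form a nontrivial Lax representation of \PI.
Their compatibility condition is equivalent to \PI, and for fixed $t$ the gauge class of $A$ determines $(y,p)$.
\end{theorem}

The second result places no restriction on the degrees or poles of $A$ and $B$.

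\begin{theorem}\label{thm:two}
Every Lax representation of rank at most two of \PI, or of \PII{} with any $\alpha\in\bbC$, is trivial.
The minimal rank of a nontrivial Lax representation of \PII{} is three.
\end{theorem}

The reduction of period $n+1$ in \cite[\S2]{N} turns the H1 system into
\begin{equation}\label{eq:ABS}
 U_i'+U_{i+1}'=-(U_i-U_{i+1})(U_i-U_{i+1}-x)-\sigma_i,\qquad i\in\bbZ/(n+1)\bbZ,
\end{equation}
with constants $\sigma_i$.
Here and below, the independent variable $x\in F\setminus\bbC$ may be any function of $t$, and ${}'=\partial=(Dx)^{-1}D$.

\begin{theorem}\label{thm:ABS}
For \PI{} and \PII, and for all $n\ge1$ and $\sigma_i\in\bbC$, every solution of \eqref{eq:ABS} in $K$ lies in $F$.
\end{theorem}

Thus \PI{} and \PII{} do not occur even as rationally parametrized families of special solutions of \eqref{eq:ABS}.
The last result accounts for the ranks five and three. It concerns representations $L\psi=z\psi$, $\psi(z+1)=M\psi$ given by differential operators.

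\begin{theorem}\label{thm:op}
Let $L=\partial^m+u_2\partial^{m-2}+\dots+u_m$ and $M=\partial^n+\cdots$ be operators over $K$ with $[L,M]=M$ and $\gcd(m,n)=1$.
If $u_2\notin F$, then $m\ge5$ for \PI{} and $m\ge3$ for \PII. Both bounds are attained.
\end{theorem}

\subsection{Background}
Difference-differential Lax pairs for the Painlev\'e equations go back to the closed dressing chains of Veselov and Shabat \cite{VS} and to Adler \cite{A}, who already gave a pair of rank three for \PII.
Further pairs of rank two are due to Kajiwara, Noumi and Yamada \cite{KNY}, Ormerod and Rains \cite{OR}, and Nakazono \cite{N}.
The introduction of \cite{OR} also attributes a pair for \PI{} to \cite{A}, but the detailed account in \cite{JLR} records none.

Several of our tools are classical.
Passing from a differential to a difference spectral problem by a Mellin transformation is standard, and is done for P$_{\rm VI}$ in \cite{OR}.
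The weighted degree comes from the irreducibility proofs \cite{Ni,U,UW}, and the residues of Hamiltonians from the theory of $\tau$-functions \cite{O}.
Our local computations are of the type found in \cite{BC,DG}.

\subsection{Plan of the paper}
In \S\ref{sec:exist}, we construct the representations of ranks five and three.
In \S\ref{sec:ham}, we characterize the Hamiltonians by their poles.
In \S\ref{sec:two}, we prove Theorems \ref{thm:two} and \ref{thm:ABS}, using a normal form derived in Appendix \ref{app}.
Theorem \ref{thm:op} is proved in \S\ref{sec:op}, and \S\ref{sec:end} lists what remains open.

\section{Lax representations of ranks five and three}\label{sec:exist}
In this section, we prove Theorem \ref{thm:PI} and the existence statement in Theorem \ref{thm:two}.

The usual linear problem for \PI{} \cite{JM} can be written as
\[
 \psi_{tt}=(\xi+2y)\psi,\qquad \psi_\xi=2(\xi-y)\psi_t+p\psi.
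\]
If $\phi(z)=\int\xi^{z-1}\psi\,{\rm d}\xi$, then the vector with components $\phi(z)$, $\phi_t(z)$, $\phi(z+1)$, $\phi_t(z+1)$, $\phi(z+2)$ leads formally to \eqref{eq:PIpair}.
For \PII, put $\eta=p+y^2+t/2$ and $\beta=\alpha+1/2$.
The Flaschka--Newell pair \cite{FN}, written in the square of its spectral variable, leads in the same way to
\begin{equation}\label{eq:PIIpair}
 A=\frac12\begin{pmatrix}0&0&2\\ z&\eta&-2y\\ yz&z+\beta+y\eta&t-\eta\end{pmatrix},\qquad
 B=\begin{pmatrix}y&1&0\\0&-y&1\\ \frac z2&\frac\eta2&0\end{pmatrix}.
\end{equation}
After a B\"acklund transformation we may assume that $\beta$ is not a nonzero integer.
We now verify the required properties directly.

\begin{lemma}
The compatibility conditions of \eqref{eq:PIpair} and \eqref{eq:PIIpair} are equivalent to \PI{} and \PII, respectively, and the deformation parameters lie in $F$.
\end{lemma}
\begin{proof}
Regard $y,p$ as unknown functions, and compute $DA+AB-B(z+1)A$.
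For \eqref{eq:PIpair}, the first three rows vanish and the last two are
\[
 (0,0,-E_2/2,E_1,0),\qquad (0,0,-2yE_1,E_2/2,-E_1),
\]
where $E_1=Dy-p$ and $E_2=Dp-6y^2-t$.
For \eqref{eq:PIIpair}, the first row vanishes and the others are
\[
 (0,E_2/2,-E_1),\qquad \tfrac12(zE_1,\ \eta E_1+yE_2,\ -E_2),
\]
where $E_1=Dy-p$ and $E_2=D\eta-2y\eta-\beta$. This proves the first claim.

Let $r$ be the rank, $k=z^{1/r}$ and $S={\rm diag}(1,k,\dots,k^{r-1})$. In both cases
\begin{equation}\label{eq:shear}
 S(z+1)^{-1}AS=k^2\big(\Lambda+O(k^{-1})\big),
\end{equation}
where $\Lambda$ is a constant monomial matrix whose permutation is the $r$-cycle $i\mapsto i+2$.
The eigenvalues of $\Lambda$ are distinct. Hence the formal diagonal entries agree with the eigenvalues of $A$ up to factors $1+O(z^{-1})$.
The characteristic polynomials are
\[
 w^5+\tfrac t2w^3+\tfrac12Hw^2-\tfrac14z^2,\qquad
 w^3-\tfrac t2w^2-\tfrac12\big(H-\tfrac y2-\tfrac{t^2}8\big)w-\tfrac14z(z+\beta).
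\]
Thus $y$ and $p$ enter the eigenvalues only at the relative orders $z^{-6/5}$ and $z^{-4/3}$, and do not affect the deformation parameters.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $A$ and $\tilde A$ be the matrix \eqref{eq:PIpair} at $(y,p)$ and $(\tilde y,\tilde p)$.
If $G(z+1)A=\tilde AG$ for an invertible rational matrix $G$, then $A=\tilde A$.
The same holds for \eqref{eq:PIIpair} if $\tilde\eta\ne0$.
\end{lemma}
\begin{proof}
Suppose that $G$ has poles in some class modulo $\bbZ$, and let $z_0$ be the first and $z_1$ the last.
The equation for $G$ shows that $z_0-1$ and $z_1$ are zeros of $\det A=\det\tilde A$.
But no two zeros of $z^2$ or of $z(z+\beta)$ differ by a positive integer.
Hence $G$ is polynomial. So is $G^{-1}$, and therefore $\det G$ is constant.

Write $S^{-1}GS=k^j(G_0+O(k^{-1}))$ with $G_0\neq0$.
The matrix $G_0$ is supported on the $r$ positions $(i,i+j)$ modulo $r$, and it commutes with $\Lambda$ by \eqref{eq:shear}.
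Conjugation by $\Lambda$ permutes these positions transitively, so $G_0$ is invertible and $j=0$.
It follows that $G$ is lower triangular and independent of $z$.

Let $\varepsilon_i$ be the unit row vectors. We scale $G$ so that its first two rows are $G_1=\varepsilon_1$ and $G_2=g_1\varepsilon_1+g_2\varepsilon_2$.
The first $r-2$ rows of $GA=\tilde AG$ say that $G_{i+2}=G_iA$.
Thus $G_3=\varepsilon_3$, and for $r=5$ also $G_4=g_1\varepsilon_3+g_2\varepsilon_4$ and $G_5=\varepsilon_5$.
Row $r-1$ now gives $g_2=1$, together with $g_1=0$ for \PI{} and $g_1\tilde\eta=0$ for \PII. Hence $G=I$.
\end{proof}

If either pair were trivial, an automorphism of $\overline K/F$ extending $(y,p)\mapsto(y+1,p)$ would take $A$ to a gauge equivalent matrix, contrary to Lemma \ref{lem:rigid}.
This proves Theorem \ref{thm:PI} and the nontriviality of \eqref{eq:PIIpair}.

\section{Characterization of the Hamiltonians by their poles}\label{sec:ham}
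In this section, we show that an element of $K$ whose poles are like those of a Hamiltonian must contain $H$.

\emph{From now on we assume that $\alpha\notin\frac12+\bbZ$.}
This is enough for all our negative statements.
Indeed, B\"acklund transformations take any half-integer $\alpha$ to $1/2$.
If $y_0$ solves \PII{} with $\alpha=0$ in the variable $t_0=-2^{-1/3}t$, then $2^{-1/3}y_0^{-1}{\rm d}y_0/{\rm d}t_0$ solves it with $\alpha=1/2$ (Gambier's transformation \cite[\S32.7]{DLMF}).
So the field $K$ for $\alpha=0$ is a quadratic extension of the one for $\alpha=1/2$, and we may work in the larger field.

We use the following theorem, due to \cite{Ni,U} for \PI{} and \cite{NO,UW} for \PII. It holds over any differential field $F\supset\bbC(t)$.
\begin{itemize}
\item[(J)] \emph{If a nonzero polynomial $P\in F[y,p]$ divides $DP$, then $P\in F$.}
\end{itemize}
In particular the constants of $K$ are $\bbC$. By the choice of $F$, an element of $K$ which satisfies a linear differential equation over $F$, homogeneous or not, therefore lies in $F$.

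Give $F^*$ degree $0$, and put $(\deg y,\deg p)=(2,3)$ for \PI{} and $(1,2)$ for \PII. Then $\deg Df\le\deg f+1$ on $K$, and
\[
 d:=\deg H=6\ \text{ for \PI},\qquad d=4\ \text{ for \PII}.
\]
The top-degree part of $f$ is denoted by $\bar f$.

By a \emph{place} we mean one of the following embeddings $K\to C((\tau))$. Each turns $D$ into ${\rm d}/{\rm d}\tau$ and sends $F^*$ to series of order $0$.
\begin{enumerate}
\item For an irreducible $P\in F[y,p]$, send a polynomial $f$ to $\sum_i(D^if\bmod P)\,\tau^i/i!$. By (J), the image of $P$ has a simple zero.
\item Replace elements of $F$ by their Taylor series, and $y$ by the Laurent solution $\tau^{-2}+\dots+h\tau^4+\cdots$ of \PI, or by one of the two Laurent solutions $\pm\tau^{-1}+\dots+h\tau^3+\cdots$ of \PII. Here $h$ is an indeterminate. We call these the \emph{polar places}.
\end{enumerate}

\begin{lemma}\label{lem:order}
If $P\in F[y,p]\setminus F$, the sum of the orders of $P$ at the polar places is negative.
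\end{lemma}
\begin{proof}
Give $\tau$ degree $-1$ and $h$ degree $d$.
The top-degree part of a Laurent solution solves $y_{\tau\tau}=6y^2$ or $y_{\tau\tau}=2y^3$.
So the top-degree part of the expansion of $P$ is the expansion of $\bar P$ at a point at infinity of the elliptic curve $E$, a generic level curve of $\bar H$.
The order of $P$ is at most that of $\bar P$ at this point, and the orders of $\bar P$ at infinity have sum at most $0$.

Suppose that the orders of $P$ have sum $0$. Write them as $j$ and $-j$, in the order of the signs above, with $j=0$ for \PI.
Let $Q\ne0$ be a polynomial whose orders are at least those of $P$.
By the preceding paragraph, $\bar Q$ and $\bar P$ have the same divisor on $E$.
Thus $\bar Q/\bar P$ is an $F$-multiple of a power of $\bar H$, and $\deg Q\equiv\deg P\pmod d$.

Those $Q$ with $\deg Q\le\deg P$ form, with $0$, a finite-dimensional $F$-space $V$.
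The operator $D-jy$ preserves the conditions on the orders and raises the degree by at most $1$. By the congruence, it preserves $V$.
Hence $V$ has a basis of solutions of $DQ=jyQ$. Now (J) gives $V\subset F$, contrary to $P\in V$.
\end{proof}

\begin{lemma}\label{lem:ham}
Suppose that $f\in K$ has at every place at most a simple pole, with a non-negative rational residue.
Then $f=cH+g$ with $c\in\mathbb{Q}$ and $\deg g\le1$. Moreover, $c>0$ unless $f\in F$.
\end{lemma}
\begin{proof}
We may assume that the residues are integers.
Let $P$ be the product of the irreducible factors of the denominator of $f$, each raised to the corresponding residue.
Then $f-DP/P$ is a polynomial. At a polar place it has at most a simple pole, with residue ${\rm res}\,f-{\rm ord}\,P$.
Let $c$ be the sum of these residues.

For \PI{} we have $H=\tau^{-1}+O(1)$. For \PII, the polynomials $H+y/2$ and $H-y/2$ have at most simple poles, with residues $(1,0)$ and $(0,1)$.
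Subtracting multiples of these, we obtain a polynomial without poles, which lies in $F$ by Lemma \ref{lem:order}.
Since $\deg(DP/P)\le1$, this gives $f=cH+g$.
By Lemma \ref{lem:order} again, $c>0$ unless $P\in F$ and all residues of $f$ vanish, in which case $f\in F$.
\end{proof}

\section{Lax representations of rank two}\label{sec:two}
In this section, we attach variables $\omega$ to a pair of rank two. We show that they satisfy the hypothesis of Lemma \ref{lem:ham} but have degree less than $d$.

\subsection{Normal forms and the $\omega$-variables}
A \emph{twist} is a replacement of $(A,B)$ by $\big(\lambda R(z)A,\ B+(zD\lambda/\lambda+g)I\big)$ with $\lambda\in F^*$, $R\in\bbC(z)^*$ and $g\in K$. It does not affect triviality.

\begin{lemma}\label{lem:normal}
Lax representations of rank one are trivial.
A nontrivial one of rank two can be brought, by twists and gauge transformations over $K(z)$, to the system for $\Phi=(\psi,\psi')^{\rm T}$ given by
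\[
 {\rm(S)}\quad\psi''=(z+u)\psi\qquad\text{or}\qquad{\rm(T)}\quad\psi''=(z+v)\psi'+u\psi,
\]
together with $\psi(z+1)=a\psi+b\psi'$.
Here $x\in F\setminus\bbC$ and $u,v\in K$, the entries of $A$ are polynomials in $z$ without a common factor, and $\det A\in F^*\,\bbC[z]$.
\end{lemma}

The proof is deferred to Appendix \ref{app}.
Fix any compatible system of this form. Put $k=z^{1/2}$ and $v=0$ in case (S), and $k=z$ in case (T).
The Riccati equation
\begin{equation}\label{eq:ric}
 {\rm(S)}\quad\chi'+\chi^2=z+u,\qquad{\rm(T)}\quad\chi'+\chi^2=(z+v)\chi+u
\end{equation}
has exactly two solutions in $K((k^{-1}))$:
\begin{align*}
 {\rm(S)}\quad&\chi_\pm=\pm\Big(k+\frac u{2k}\Big)+O(k^{-2}),\\
 {\rm(T)}\quad&\chi_+=z+v+\frac{u-v'}z+O(z^{-2}),\qquad \chi_-=-\frac uz+O(z^{-2}).
\end{align*}
Put $w_\pm=a+b\chi_\pm$, which is nonzero because $A$ is invertible.
Then $\chi_\pm+w_\pm'/w_\pm$ solves \eqref{eq:ric} at $z+1$, and $w_\pm'/w_\pm=O(1)$. Hence
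\begin{equation}\label{eq:w}
 w_\pm'/w_\pm=\chi_\pm(z+1)-\chi_\pm(z),
\end{equation}
and $A$ maps $(1,\chi_\pm)^{\rm T}$ to $w_\pm\,(1,\chi_\pm(z+1))^{\rm T}$. With $\Delta=\chi_+-\chi_-$, we obtain
\begin{equation}\label{eq:id}
 w_+w_-\,\Delta(z+1)=\Delta\det A,\qquad b\,\Delta=w_+-w_-.
\end{equation}

Write $w_\pm=c_\pm k^{n_\pm}\exp\sum_{j\ge1}e_j^\pm k^{-j}$ and expand \eqref{eq:w}.
\begin{itemize}
\item In case (S) we have $w_-(k)=w_+(-k)$, $c_+'=0$, $(e_1^+)'=1/2$ and $(e_3^+)'=-(1+2u)/8$. We put $\omega_0=2e_3^++e_1^+/2$.
\item In case (T) we have $c_+'=c_+$, $c_-'=0$ and $(e_1^\pm)'=0$. We put $\omega_1=-e_2^-$ and $\omega_2=e_2^+$.
\end{itemize}
These elements of $K$ satisfy
\begin{equation}\label{eq:omega}
 \omega_0'=-u/2,\qquad \omega_1'=-u,\qquad \omega_2'=v'-u.
\end{equation}
Note that $c_\pm\in F^*$, that $e_1^+\in F^*$ in case (S), and that $c_+-c_-\in F^*$ in case (T). In particular $w_+\ne w_-$, so $b\neq0$.

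\subsection{Weights}
Let $\nu$ be either $\deg$, or minus the order at a place. In both cases $\nu(F^*)=0$ and $\nu(f')\le\nu(f)+1$. Define
\[
 \rho=\max\{1,\ \nu(u)/2,\ \nu(v)\},\qquad \nu\Big(\sum f_jk^j\Big)=\sup_j\big(\nu(f_j)+j\rho\big).
\]
For a series $f$ of finite weight $\nu(f)$, the \emph{leading form} $\bar f$ is the sum of its terms of top weight.
Under multiplication, weights add and leading forms multiply. Also
\begin{equation}\label{eq:shift}
 \nu\big(f(z+1)-f(z)\big)\le\nu(f)-\nu(z).
\end{equation}
The recursion for the coefficients in \eqref{eq:ric} gives $\nu(\chi_\pm)\le\rho$.
Let $\hat\chi_\pm$, $\hat v$ and $\hat u$ be the parts of weights $\rho$, $\rho$ and $2\rho$, so that $\bar\Delta=\hat\chi_+-\hat\chi_-$.
These parts satisfy \eqref{eq:ric} if $\rho=1$, and satisfy \eqref{eq:ric} without the term $\chi'$ if $\rho>1$.

\begin{lemma}\label{lem:weight}
We have $\nu(w_\pm)=n_\pm\rho$ and $\nu(e_j^\pm)\le j\rho$.
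\end{lemma}
\begin{proof}
The weight of $w_\pm$ is finite, and the first term shows that it is at least $n_\pm\rho$.
By \eqref{eq:id} and \eqref{eq:shift}, we have $\nu(w_+)+\nu(w_-)=\nu(\det A)=(n_++n_-)\rho$.
So both inequalities are equalities. Taking logarithms gives the second claim.
\end{proof}

\subsection{Poles of the $\omega$-variables}
\begin{lemma}\label{lem:local}
At every place, $\omega_i\,Dx$ has at most a simple pole, with a non-negative integer residue.
\end{lemma}
\begin{proof}
The claim concerns the form $\omega_i\,{\rm d}x$. We may thus take $x-x|_{\tau=0}$ as the local parameter $\tau$, so that ${}'={\rm d}/{\rm d}\tau$.
A Laurent series satisfies $\nu(f)\le\max\{0,\nu(f')-1\}$. Therefore \eqref{eq:w} and \eqref{eq:shift} give
\[
 {\rm(S)}\quad\nu(e_j^\pm)<(j-1)\rho\quad(j\ge2),\qquad {\rm(T)}\quad\nu(e_j^\pm)<j\rho\quad(j\ge1).
\]
It follows that the leading form of $w_+-w_-$ is a monomial in $k$.
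In case (S) it comes from $2c_+k^{n_+}$ if $n_+$ is odd, and from $2c_+e_1^+k^{n_+-1}$ if $n_+$ is even.
In case (T) it comes from $c_+z^{n_+}-c_-z^{n_-}$.
By \eqref{eq:id}, $\bar b\,\bar\Delta$ is a monomial.

If $\rho>1$, then $\bar\Delta^2$ equals $4(z+\hat u)$ or $(z+\hat v)^2+4\hat u$.
This polynomial divides a monomial, so $\hat u=\hat v=0$, contrary to the definition of $\rho$.
Hence $\rho=1$, and we can write $\hat u=u_0\tau^{-2}$ and $\hat v=v_0\tau^{-1}$.

Now $\bar\Delta$ is a rational function. Subtracting the two Riccati equations expresses $\hat\chi_++\hat\chi_-$ through $\bar\Delta'/\bar\Delta$.
Thus $\hat\chi_\pm=k\,h_\pm(X)$, where $X=k\tau$ and $h_\pm$ are rational.
By the Riccati equation, the poles of $h_\pm$ at $X\ne0$ are simple with residue $1$. Let $N_\pm$ be their number.
At $X=0$ there is at most a simple pole, whose residue is a root of
\begin{equation}\label{eq:ind}
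 \gamma^2-(v_0+1)\gamma-u_0=0.
\end{equation}
We compare the sum of the residues with the expansion at $X=\infty$.

In case (S), $h_+=1+O(X^{-2})$, so $-N_+$ is a root of \eqref{eq:ind}. By \eqref{eq:omega}, the residue of $\omega_0$ is $u_0/2=N_+(N_++1)/2$.

In case (T), $h_-=O(X^{-2})$ and $h_+=1+v_0/X+O(X^{-2})$, so $-N_-$ and $v_0-N_+$ are roots of \eqref{eq:ind}.
The roots have sum $v_0+1$, so $N_++1$ is also a root. The two roots are therefore $-N_-$ and $N_++1$.
By \eqref{eq:omega}, the residues of $\omega_1$ and $\omega_2$ are $u_0=N_-(N_++1)$ and $u_0+v_0=N_+(N_-+1)$.
\end{proof}

\subsection{Degrees of the $\omega$-variables}
\begin{lemma}\label{lem:degree}
We have $\deg u\le2$ and $\deg v\le1$.
\end{lemma}
\begin{proof}
We take $\nu=\deg$. By Lemmas \ref{lem:ham} and \ref{lem:local}, each $\omega_i$ is an $F$-multiple of $H$ up to terms of degree at most $1$.
Since $\deg DH=2$ and $v-\omega_2+\omega_1$ is constant in case (T), we get from \eqref{eq:omega}
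\[
 \deg(u-g_1H)\le2,\qquad\deg(v-g_2H)\le1,\qquad g_1,g_2\in F.
\]
We must show that $g_1=g_2=0$.

Suppose that $g_2\neq0$. Then we are in case (T), with $\rho=d$ and $\hat u=0$.
The series $\chi_-$ and $\xi=\chi_+-z-v$ have weights less than $\rho$ and satisfy
\[
 \chi_-=\frac{\chi_-'+\chi_-^2-u}{z+v},\qquad \xi=\frac{u-v'-\xi'-\xi^2}{z+v}.
\]
If we iterate these formulas starting from $0$, each step lowers the weight of the error by at least $1$.
So $w_\pm$ agree with elements of $K[z,(z+v)^{-1}]$ up to terms of arbitrarily low weight.
Consequently $\bar w_\pm$ are rational in $z$, with no finite pole other than $-\bar v$.
Their product is a monomial by \eqref{eq:id}, so
\[
 \bar w_\pm=c_\pm z^{n_\pm}(1+\bar v/z)^{j_\pm},\qquad j_\pm\in\bbZ.
\]
As $e_1^\pm\in\bbC$, we have $j_\pm=0$. But then $\bar b\,(z+\bar v)$ is a monomial by \eqref{eq:id}, which is impossible.

Suppose next that $g_2=0$ and $g_1\ne0$, so that $\rho=d/2>1$.
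If $\det A(z_0)=0$, then $z_0\in\bbC$ and $\ker A(z_0)$ is a line, which by \eqref{eq:comp} is invariant under $D-B(z_0)$.
It is spanned by $(1,f)^{\rm T}$, where $f\in K$ solves \eqref{eq:ric} at $z=z_0$.
Comparing degrees gives $\bar f^{\,2}=g_1\bar H$. This is impossible, since $\bar H$ is a squarefree polynomial.
Hence $\det A$ has no zeros, and $n_++n_-=0$.

We also have $n_+=n_-$. This is clear in case (S).
In case (T), the functions $\hat\chi_\pm=(z\pm\sqrt{z^2+4\hat u})/2$ are not rational in $z$, so no leading forms cancel in $a+b\chi_\pm$. Thus $\nu(w_+)=\nu(w_-)$, and Lemma \ref{lem:weight} applies.
It follows that $n_\pm=0$. The polynomial $b=(w_+-w_-)/\Delta$ is then $O(k^{-1})$, contrary to $b\ne0$.
\end{proof}

\begin{lemma}\label{lem:main}
For every compatible system of the form in Lemma \ref{lem:normal}, we have $u,v\in F$.
\end{lemma}
\begin{proof}
For $\nu=\deg$, Lemma \ref{lem:degree} says that $\rho=1$. Lemma \ref{lem:weight} then gives $\deg\omega_i\le3<d$.
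By Lemmas \ref{lem:ham} and \ref{lem:local}, $\omega_i\in F$. The claim follows from \eqref{eq:omega}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:two} and \ref{thm:ABS}}
Suppose that there is a nontrivial representation of rank two, and put it in normal form.
By Lemma \ref{lem:main}, $B$ has entries in $F[z]$.
Then \eqref{eq:comp} is a linear differential system over $F$ for the finitely many coefficients of $A$, so these lie in $F$.
This is a contradiction. Together with \S\ref{sec:exist}, it proves Theorem \ref{thm:two}.

Let $U_i\in K$ solve \eqref{eq:ABS}. Put $f_i=U_{i+1}-U_i+x/2$ and $L_i=\partial^2+2U_i'-x^2/4$. Then \eqref{eq:ABS} gives
\[
 L_i=(\partial+f_i)(\partial-f_i)+\tfrac12-\sigma_i,\qquad L_{i+1}=(\partial-f_i)(\partial+f_i)-\tfrac12-\sigma_i.
\]
Hence $M_i=(\partial+f_i)\cdots(\partial+f_{i+n})$ satisfies $[L_i,M_i]=(n+1)M_i$.
Consider the compatible system $L_i\psi=(n+1)z\psi$, $\psi(z+1)=M_i\psi$.
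Each factor of $M_i$ contributes a linear factor in $\bbC[z]$ to $\det A$.
After rescaling $x$ and dividing $A$ by the common factor of its entries, the system has the form (S).
Lemma \ref{lem:main} gives $U_i'\in F$, and so $U_i\in F$. This proves Theorem \ref{thm:ABS}.

\section{Operators of higher order}\label{sec:op}
In this section, we prove Theorem \ref{thm:op} by the same method.

Put $k=z^{1/m}$. The equation $L\psi=z\psi$ has a formal solution with $\psi'/\psi=\chi=k-u_2/(mk)+\cdots$.
The series $w=M\psi/\psi=k^n\exp\sum_{j\ge1} e_jk^{-j}$ satisfies
\[
 \frac{w'}w=\chi(z+1)-\chi(z)=\frac1m\,k^{1-m}+\frac{u_2+{\rm const}}{m^2}\,k^{-1-m}+\cdots.
\]
So $e_1,\dots,e_m\in F$, and $\omega=me_{m+1}+{\rm const}\cdot x$ satisfies $\omega'=u_2/m$ for a suitable constant.

For $\nu$ as in \S\ref{sec:two}, give $k$ and $\partial$ the weight $\rho=\max_i\{1,\nu(u_i)/i\}$.
Let $\psi_\zeta=\psi(\zeta k)$ for $\zeta^m=1$, and let $W=\det(\psi_\zeta^{(i)}/\psi_\zeta)$. As in \eqref{eq:id},
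\[
 W(z+1)\prod_{\zeta}w(\zeta k)=W\det A.
\]
Here $\det A\in\bbC[z]$, because the companion matrix of $L$ is traceless.
The proof of Lemma \ref{lem:weight} now gives $\nu(w)=n\rho$ and $\nu(e_j)\le j\rho$, and shows that $\prod_\zeta\bar w(\zeta k)=\pm z^n$.

\begin{lemma}\label{lem:op1}
For every choice of $\nu$ we have $\rho=1$.
\end{lemma}
\begin{proof}
If $\rho>1$, derivatives of coefficients do not contribute to leading forms.
Those of $L$ and $M$ are then monic polynomials $l(\xi)\neq\xi^m$ and $q(\xi)$, with $l(\bar\chi)=z$ and $q(\bar\chi)=\bar w$.
The product formula shows that every root of $q$ is a root of $l$.
Since $e_1,\dots,e_m\in F$, we have $q^m/l^n=1+O(\xi^{-m-1})$.
If the distinct nonzero roots $\xi_i$ of $l$ have multiplicities $m_i$ in $l$ and $n_i$ in $q$, this means that
\[
 \sum_i(mn_i-nm_i)\,\xi_i^{\,j}=0,\qquad j=1,\dots,m.
\]
By Vandermonde's determinant $mn_i=nm_i$, and coprimality gives $m_i=m$.
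So $l=(\xi-\xi_1)^m$ with $\xi_1\ne0$. But $l$ has no term $\xi^{m-1}$.
\end{proof}

\begin{lemma}\label{lem:op2}
The element $\omega\,Dx$ satisfies the hypothesis of Lemma \ref{lem:ham}.
\end{lemma}
\begin{proof}
At a place, choose $\tau$ with $\partial={\rm d}/{\rm d}\tau$ and put $\theta=\tau\partial$.
By Lemma \ref{lem:op1}, the leading forms of $L$ and $M$ are $\tau^{-m}l(\theta)$ and $\tau^{-n}q(\theta)$, with $l,q$ monic of degrees $m,n$.
They commute, because $[L,M]=M$ has weight less than $m+n$. Thus $l(\theta-n)q(\theta)=q(\theta-m)l(\theta)$.

Fix a root $\gamma_0$ of $l$. Let $R(X)$ and $S(X)$ be the sums of $X^{\gamma-\gamma_0}$ over the roots $\gamma\in\gamma_0+\bbZ$ of $l$ and $q$, with multiplicities.
Comparing roots gives
\[
 (X^n-1)R(X)=(X^m-1)S(X).
\]
So $R$ vanishes at all $m$th roots of unity other than $1$, and its exponents are equally distributed modulo $m$.
Hence the $m$ roots of $l$ are distinct and differ by integers.
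Their sum is $m(m-1)/2$, so they are rational and $\sum\gamma^2\ge\sum_{i=0}^{m-1}i^2$.
The coefficient of $\theta^{m-2}$ in $l$ gives
\[
 u_2=-\frac12\Big(\sum\gamma^2-\sum_{i=0}^{m-1}i^2\Big)\tau^{-2}+O(\tau^{-1}),
\]
and the claim follows from $\omega'=u_2/m$.
\end{proof}

If $u_2\notin F$, then $\omega\notin F$. Lemmas \ref{lem:ham}, \ref{lem:op1} and \ref{lem:op2} give $d=\deg\omega\le m+1$, which is the required bound.

Eliminating all components but the first from \eqref{eq:PIpair} and \eqref{eq:PIIpair} gives, respectively,
\begin{align*}
 M&=D^2-2y, & L&=-(2D^3-6yD-3p)\circ M,\\
 M&=(D+y)(D-y), & L&=2D\circ M-\eta\,(D-y).
\end{align*}
After rescaling $t$ and $M$, these pairs attain the bounds, with $(m,n)=(5,2)$ and $(3,2)$. This proves Theorem \ref{thm:op}.

\section{Concluding remarks}\label{sec:end}
With Theorem \ref{thm:PI}, every Painlev\'e equation has a difference-differential Lax representation.
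By Theorem \ref{thm:two}, no further Painlev\'e equation can be added to the rank-two list of \cite{JLR}.
Theorem \ref{thm:ABS} shows that a link between ABS equations and \PI{} or \PII, asked for in \cite{N}, cannot come from rational solutions in $y,p$ of the periodic reduction used there.

We have not determined the minimal rank for \PI{} in general. It is three, four or five, and it is five in the class of Theorem \ref{thm:op}.
Lax matrices that are algebraic, rather than rational, in $y$ and $p$ are also outside the scope of our proofs.

\appendix
\section{Proof of Lemma \ref{lem:normal}}\label{app}
In this appendix, degrees are taken with respect to $z$.

\emph{Step 1: $B$ can be made polynomial.}
The operators $\nabla=D-B$ and $T:Y\mapsto A^{-1}Y(z+1)$ on $K(z)^r$ commute.
So the $K[z]$-lattice $T^NK[z]^r$ is $\nabla$-stable away from the poles of $B(z+N)$.
For large $N$, none of these is a pole of $B(z)$.
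The lattice which equals $T^NK[z]^r$ at the poles of $B$, and $K[z]^r$ elsewhere, is then $\nabla$-stable. In a basis of it, $B$ is polynomial.

Whenever $B$ is polynomial, all poles of $A$ and $A^{-1}$ lie in $\bbC$. Indeed, $D$ raises the order of a pole at a nonconstant point, which \eqref{eq:comp} does not allow.
The leading coefficient of $\det A$ is $\prod\lambda_i$, so $\det A\in F^*\,\bbC(z)$. This settles rank one.
In rank two, a twist gives $\det A\in\bbC(z)$. Then ${\rm tr}\,B$ is independent of $z$, and another twist gives
\[
 B=\begin{pmatrix}b_1&b_2\\b_3&-b_1\end{pmatrix},\qquad b_i\in K[z].
\]
The upper unipotent gauge transformation with entry $g$ replaces $b_2$ by $b_2+(D-2b_1)g$ when $b_3=0$.
The lower one fixes $b_2$ and replaces $b_1$ by $b_1-gb_2$.

\emph{Step 2: the pair is trivial in the following three cases.}

(a) \emph{$B$ is independent of $z$.}
Let $Y$ be a fundamental matrix of $DY=BY$ in a Picard--Vessiot extension of $K$. By \eqref{eq:comp}, $A_0=Y^{-1}AY$ has entries in $\bbC(z)$.
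For a matrix $G$ independent of $z$, the equation $AG=GA_0$ is a linear system over $K$. It has an invertible solution over an extension, and hence over $K$.

(b) \emph{$b_2=b_3=0$ and $\deg b_1\ge1$.}
We have $DA_{12}=(b_1(z+1)+b_1(z))A_{12}$, which forces $A_{12}=0$ by degrees. Likewise $A_{21}=0$, and we are reduced to rank one.

(c) \emph{$b_3=0$ and $b_1\in K$.}
If $A_{21}\ne0$, then \eqref{eq:comp} gives $(D-2b_1)(A_{22}/A_{21})=-b_2$. So $b_2$ can be removed, and (a) applies.
If $A_{21}=0$, multiply $A$ by an element of $\bbC[z]$ to make it polynomial. Then $A_{11},A_{22}\in\bbC[z]$.
Let $[b_2]$ be the polynomial obtained by reducing the coefficients of $b_2$ in the $\bbC$-space $K/(D-2b_1)K$. The $(1,2)$ entry of \eqref{eq:comp} gives
\[
 A_{22}\,[b_2](z+1)=A_{11}\,[b_2](z).
\]
Ratios of coordinates of $[b_2]$ are thus periodic rational functions, hence constant.
So we can arrange that $b_2=R(z)b_0$ with $0\neq R\in\bbC[z]$ and $b_0\in K$. The gauge matrix ${\rm diag}(1/R,1)$ leads to (a).

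\emph{Step 3: reduction of the degree.}
Let the pair be nontrivial. Among its transforms by ${\rm SL}_2(K[z])$ with $b_2\neq0$, which exist by Step 2, choose one with $\deg b_2$ minimal. Arrange that $\deg b_1<\deg b_2$.
If $b_3=0$, then $\deg b_1\ge1$ by (c). An upper unipotent transformation then lowers $\deg b_2$, so by minimality it makes $b_2=0$, contrary to (b).
Hence $b_3\ne0$, and $\deg b_3\ge\deg b_2$ by minimality. By (a), $e=\deg b_2+\deg b_3\geq1$.

The first component of $\Phi$ satisfies $D^2\psi=qD\psi+Q\psi$, where
\[
 q=Db_2/b_2=O(1),\qquad Q=b_1^2+b_2b_3+Db_1-qb_1=\kappa^2z^e+\cdots.
\]
Its Riccati equation has exactly two Puiseux solutions $\chi_\pm=\pm\kappa z^{e/2}+\cdots$.
As in the derivation of \eqref{eq:w}, they diagonalize $A$, with entries $w_\pm$ such that $Dw_\pm/w_\pm=\chi_\pm(z+1)-\chi_\pm(z)$.
The left side is $O(1)$, so $e\le2$.
In terms of the deformation parameters of $w_+$, we obtain $\kappa=D\lambda/\lambda$ if $e=2$ and $\kappa=2Ds_{1/2}$ if $e=1$. In both cases $\kappa\in F$.

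If $\deg b_2=\deg b_3=1$, the coefficient of $z$ in $B$ has eigenvalues $\pm\kappa$ and can be diagonalized over $K$.
The off-diagonal entries of $B$ then lie in $K$, so they vanish by minimality, contrary to (b).
Hence $b_2\in K^*$, which gives $q\in K$ and $Q\in K[z]$.

\emph{Step 4: normalization.}
Choose $x\in F$ with $Dx=e\kappa$, and remove the term in $\psi'$ by a twist.
For $e=1$ this gives (S).
For $e=2$ it gives $\psi''=\big(\frac14(z+v)^2+g\big)\psi$ with $v,g\in K$. Multiplying $\psi$ by $\exp\frac12\int(z+v)\,{\rm d}x$ is a twist with $\lambda=\exp(x/2)\in F$, and it gives (T) with $u=g+v'/2$.
In both cases $B$ is polynomial. By Step 1, a factor in $\bbC(z)$ makes $A$ polynomial without a common factor, and then $\det A\in F^*\,\bbC[z]$. \qed

\end{document}
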